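\documentclass[aps,10pt,prd,nofootinbib,notitlepage,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\krh}{k_{\rm rh}}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\PR}{{\cal P}_{\cal R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\mu}}

\begin{document}
\title{Saturation of the infrared tail of induced gravitational waves after a stiff era}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At second order in perturbation theory, the gravitational waves induced by a peak in the curvature spectrum have an infrared tail that records the equation of state $w$. We go beyond second order for a canonical scalar field with $1/3<w\le1$, followed by a radiation era in which the scalar waves stream freely and carry a fraction $f$ of the energy. The response of these waves to the tensor modes they generate grows with time, and we sum it to all orders. For small $f$, the spectrum below the reheating scale is proportional to $k^3[1-(k/\krh)^{8f/5}]^2$, of which the familiar $k^3\ln^2k$ is only the first term. For any $f$ and any shape of the transition, the tail tends to $\frac{5}{16}T_\infty(f)(k/k_e)^3$ with $0.19<T_\infty<1.05$. The scale $k_e$ depends on the position and shape of the peak but not on its amplitude. For kination we obtain the tail at all $k/\krh$ and all $f$ from a single ordinary differential equation. Its approach to the limit is oscillatory when $f>5/32$.
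\end{abstract}
\maketitle

\section{Introduction}

Pulsar timing arrays and planned space interferometers are sensitive to gravitational waves (GWs) produced long before big bang nucleosynthesis. Little else survives from that epoch, and even its expansion rate is unknown. To read the expansion history from a GW background, one needs templates that remain valid over many decades in frequency.

One such background is induced by curvature perturbations when they re-enter the horizon \cite{Ananda,Baumann,Kohri,Review}. If the curvature spectrum is peaked at $k_*$, the slope of the tail $k\ll k_*$ is insensitive to the details of the peak \cite{CPS}. Dom\`enech, Pi and Sasaki \cite{DPS} computed this tail for a canonical scalar field with a constant equation of state, followed by radiation. For a peak of finite width they found
\begin{align}\label{eq:DPS}
\Omega_{\rm GW}\propto\begin{cases}k^{3-2|\beta|}&(k\gtrsim\krh)\\ k^3&(k\lesssim\krh)\end{cases}\,,\qquad \beta=\frac{1-3w}{1+3w}\,,
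\end{align}
where $\krh$ is the horizon scale at reheating. They switch the source off at reheating. A source that persists in the radiation era gives $k^3\ln^2k$ instead \cite{YCH}, unless dissipation removes it \cite{Chluba}. More recently, smooth transitions from a stiff era to radiation have been solved numerically for a scale-invariant spectrum \cite{CKTW}. All these calculations are of second order. For a perfect fluid with $w\le1/3$, Ref.~\cite{Yuan} argues that the infrared scaling is the same at every higher order.

After a stiff era there is good reason to go further. Subhorizon scalar waves redshift as radiation, so they gain on the background and may even come to dominate it, however small their primordial amplitude \cite{Eroncel,Mosny}. They also stream freely, and free-streaming radiation reacts on tensor modes \cite{Rebhan,Weinberg}. The effect of a separate free-streaming species on the tail from a short-lived source was worked out in Refs.~\cite{Hook,Loverde}. One-loop corrections to \emph{primordial} tensor modes have been studied for enhanced scalar perturbations \cite{ChenOta} and for thermal radiation \cite{Frob,OtaZhu}. Keeping both the fluctuating stress and the mean response of a medium is the idea behind the Einstein--Langevin equation \cite{HuVerdaguer,Caldeira}.

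In this paper we apply that idea to induced GWs, where the same waves supply the source and the response. Both are then proportional to the energy in the waves, and at late times this energy cancels between them. The tail saturates at a level that is essentially independent of the primordial amplitude. To our knowledge, the resummed spectrum, its universal limit and the exact solution for kination are new.

Our starting equation, Eq.~\eqref{eq:master}, is derived at leading order in the primordial amplitude and in the ratio of scales, with the remaining terms estimated by power counting as is usual in kinetic theory. It is not a theorem about the full Einstein equations. The resummation, the limit and the exact solution are then proved from that equation with no further approximation.

In Sec.~\ref{sec:model} we describe the model and estimate the effect. In Sec.~\ref{sec:kernel} we derive the resummed kernel, and in Sec.~\ref{sec:spectra} we compute the GW spectrum. Section~\ref{sec:conclusions} discusses the results and their limits. The proofs are in the appendices.

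\section{Scalar waves in a power-law cosmology\label{sec:model}}

We consider a canonical scalar field $\phi$ in a flat universe, possibly together with a decoupled perfect radiation fluid. The prototype is $V=V_0e^{-\lambda\phi/\Mp}$, which gives $w=\lambda^2/3-1$ while the field dominates \cite{Lucchin}. Kination, $w=1$, corresponds to $V=0$. Any potential with $\Mp^n|\partial_\phi^nV|\lesssim H^2\Mp^2$ will do.

We assume a stiff era, $-1/2\le\beta<0$, at early conformal time $\tau$, and a radiation-like era at late times:
\begin{align}
a&\simeq\frac1{\krh}\left(\frac{\krh\tau}{1+\beta}\right)^{1+\beta}&&(\krh\tau\ll1)\,,\label{eq:early}\\
a'&\to1\,,\qquad |a''|\le{\rm const}\times\krh(\krh\tau)^{-1-\delta}&&(\krh\tau\ge1)\,,\label{eq:late}
\end{align}
for some $0<\delta<1$. Apart from this, $a'$ is any positive continuous function. The condition $a'\to1$ normalizes $a$, and Eq.~\eqref{eq:early} then defines $\krh$. For an instantaneous transition, $\krh$ is the value of ${\cal H}=a'/a$ at reheating, as in Ref.~\cite{DPS}. Here $a(\tau)$ is the true background, including the energy of the waves. We write $\kappa\equiv k/\krh$.

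The curvature perturbation ${\cal R}$ is Gaussian and adiabatic. Its spectrum $\PR$ is smooth and confined to a finite band around $k_*\gg\krh$, with $A\equiv\int\PR\,d\ln q\ll1$. The shape of the peak is held fixed, so $k\ll k_*$ also means that $k$ is small compared with its width. We neglect primordial tensor modes.

In the power-law era, the flat-gauge field perturbation is
\begin{align}
\delta\phi_{\bf q}=\sqrt{2\epsilon}\,\Mp{\cal R}_{\bf q}\,\Gamma(\beta+\tfrac32)\left(\frac{2}{q\tau}\right)^{\beta+1/2}J_{\beta+1/2}(q\tau)\,,\qquad\epsilon=\frac{2+\beta}{1+\beta}\,.
\end{align}
Well inside the horizon it agrees with the Poisson-gauge perturbation, and $\varphi\equiv a\,\delta\phi$ becomes a free wave,
\begin{align}\label{eq:wave}
\varphi_{0,\bf q}=B(q)\,{\cal R}_{\bf q}\sin(q\tau-\beta\pi/2)\,,\qquad B(q)=2^{1+\beta}\Gamma(\beta+\tfrac32)\sqrt{2\epsilon/\pi}\;\Mp\,a(1/q)\,.
\end{align}
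This form survives the transition, because $q\gg{\cal H}$. The energy density of the waves is $E/a^4$, where
\begin{align}\label{eq:E}
E=\frac12\int d\ln q\;q^2B^2\PR\,.
\end{align}
The total density is $3\Mp^2a'^2/a^4$, so the waves carry a fraction $\Omega_{\rm w}(\tau)=f/a'^2$ of it, with
\begin{align}\label{eq:f}
f=\frac{E}{3\Mp^2}=\frac{4^{1+\beta}\epsilon\,\Gamma^2(\beta+\frac32)}{3\pi(1+\beta)^{2+2\beta}}\int d\ln q\;\PR(q)\left(\frac{q}{\krh}\right)^{2|\beta|}\,,\qquad \alpha\equiv\frac{8f}{5}\,.
\end{align}
Thus $f\sim A(k_*/\krh)^{2|\beta|}$ is much larger than $A$, and can take any value up to $1$. We assume that the waves keep streaming until the tensor mode of interest is well inside the horizon.

A rough argument shows what to expect. A region of size $1/k$ contains about $(k_*/k)^3$ independent wave packets, so its stress is anisotropic by a random fraction of order $(k/k_*)^{3/2}$. This anisotropy shears the region. The shear redshifts waves moving in different directions by different amounts, which reduces the anisotropy, as for collisionless radiation in a Bianchi~I universe \cite{Misner}. Outside the horizon the tensor mode therefore obeys
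\begin{align}\label{eq:rough}
(a^2h')'=\alpha\,(h_{\rm eq}-h)\,,\qquad h_{\rm eq}\sim(k/k_*)^{3/2}\,,
\end{align}
where $h_{\rm eq}$ is the strain at which the stress becomes isotropic. The coefficient $\alpha$ is derived below. Second-order theory drops $h$ on the right-hand side. It gives $h\propto\tau^{-2\beta}$ in the stiff era and $h\simeq\alpha h_{\rm eq}\ln(\krh\tau)$ afterwards, which grows without bound. The full equation gives $h\to h_{\rm eq}$, and $h_{\rm eq}$ does not depend on $A$.

\section{Resummed induced gravitational waves for a peaked spectrum\label{sec:kernel}}

\subsection{Source and response}

We write the spatial metric as $a^2(e^h)_{ij}$, with $h_{ij}$ transverse and traceless (TT). For $k_*\tau\gg1$, and to linear order in the long mode $h_{ij}$, the Klein--Gordon and Einstein equations are
\begin{align}
\varphi''-\nabla^2\varphi&=-h^{ij}\partial_i\partial_j\varphi\,,\label{eq:KG}\\
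(a^2h_{ij}')'-a^2\nabla^2h_{ij}&=\frac{2}{\Mp^2}\left[\partial_i\varphi\,\partial_j\varphi-h_{i}{}^{l}\,\partial_l\varphi\,\partial_j\varphi\right]^{TT}\,.\label{eq:Einstein}
\end{align}
Let $\varphi=\varphi_0+\varphi_1$, where $\varphi_1$ is linear in $h_{ij}$. The stress then splits into a source, $\partial_i\varphi_0\partial_j\varphi_0$, and a response, which is linear in $h_{ij}$ and quadratic in $\varphi_0$. We keep the source with its fluctuations. In the response, we replace the product $\varphi_0\varphi_0$ by its mean.

Consider one polarization $e_{ij}$, with $e_{ij}e^{ij}=1$, and let $\mu=\hat{\bf k}\cdot\hat{\bf q}$. Angular integrals reduce to the average
\begin{align}\label{eq:avg}
\av{F}\equiv\frac{15}{16}\int_{-1}^1d\mu\,(1-\mu^2)^2F(\mu)\,,\qquad\int\frac{d\Omega}{4\pi}\,(e^{ij}\hat q_i\hat q_j)^2F(\mu)=\frac{2}{15}\av{F}\,.
\end{align}
In the source, two waves with frequencies $q$ and $|{\bf k}-{\bf q}|\simeq q-k\mu$ beat at the frequency $k\mu$. The response is computed in App.~\ref{app:response}. Dropping terms that oscillate at frequency $2q$, we obtain
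\begin{align}\label{eq:Langevin}
(a^2h_{\bf k}')'+(k^2a^2+\alpha)h_{\bf k}+\alpha k\int_0^\tau\! d\tilde\tau\,\dot K(k\tau-k\tilde\tau)\,h_{\bf k}(\tilde\tau)=\frac{1}{\Mp^2}\int\!\frac{d^3q}{(2\pi)^3}\,e^{ij}q_iq_j\,B^2\,{\cal R}_{\bf q}{\cal R}_{{\bf k}-{\bf q}}\cos(k\mu\tau)\,.
\end{align}
Here $K(x)=\av{\cos\mu x}=15j_2(x)/x^2$, and a dot denotes $d/dx$. The response coincides with Weinberg's for massless particles \cite{Weinberg}, as it should.

\subsection{Size of the neglected terms\label{sec:power}}

Equation~\eqref{eq:Langevin} is used for arbitrarily long times, so we must check that nothing omitted from it accumulates.

\textit{(i) Gravitational potential and mass.} Inside the horizon $\Phi\sim({\cal H}/k_*)\,\delta\phi/\Mp$. Terms containing $\Phi$ or the mass of the waves are suppressed by powers of ${\cal H}/k_*$. They matter only while the peak crosses the horizon. At that time second-order theory is valid, and it supplies the initial condition below.

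\textit{(ii) Interactions among short waves.} The cubic vertices change a wave amplitude by a fraction of at most $\delta\phi/\Mp$ per Hubble time. This is of order $\sqrt A$ at horizon entry and then falls as $1/a$, so the sum over time converges. For Gaussian initial data it changes the statistics of the waves at relative order $A$. The GWs emitted near the peak belong to this class.

\textit{(iii) Nonlinearity in the long modes.} Long scalar and vector modes do not mix with tensor modes at linear order. Products of long modes, and fluctuations of the response about its mean, are suppressed by the inverse square root of the number of wave packets in a long wavelength. Their cumulative effect is the gravitational scattering of the waves off one another. As in a stellar system of $N=(k_*/{\cal H})^3$ bodies, its rate per Hubble time is of order $\Omega_{\rm w}^2\ln N/N$. This is $A^2$ at horizon entry. Up to the logarithm, it falls as $\tau^{-3-4\beta}$ in the stiff era and as $\tau^{-3}$ afterwards.

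\textit{(iv) The fluid.} A perfect fluid has no tensor response. Its sound waves carry an energy of order $A/f\sim(\krh/k_*)^{2|\beta|}$ relative to the scalar waves.

None of these effects grows with time, whereas the response grows as $\alpha\ln\tau$. Equation~\eqref{eq:Langevin} thus holds at leading order in $A$, $k/k_*$ and $\krh/k_*$, and to all orders in $f$ and $f\ln\kappa$.

\subsection{The resummed kernel}

Since $\alpha\Mp^2=8E/15$, the solution of Eq.~\eqref{eq:Langevin} can be written as
\begin{align}\label{eq:hsol}
h_{\bf k}(\tau)=\frac{15}{8E}\int\frac{d^3q}{(2\pi)^3}\,e^{ij}q_iq_j\,B^2\,{\cal R}_{\bf q}{\cal R}_{{\bf k}-{\bf q}}\;I(\mu,k\tau)\,.
\end{align}
With $x=k\tau$ and $s(x)=k\,a(x/k)$, the kernel obeys
\begin{align}\label{eq:master}
\frac{d}{dx}\big(s^2\dot I\big)+(s^2+\alpha)I+\alpha\int_0^xdy\,\dot K(x-y)\,I(y)=\alpha\cos\mu x\,.
\end{align}

The initial condition follows from the superhorizon kernel in Sec.~III\,B of Ref.~\cite{DPS}, which is $k^2B^2I/(2\alpha\Mp^2)$ in our notation. That kernel is a constant plus a term proportional to $x^{-2\beta}$. The latter agrees, including its coefficient, with the solution $I=\alpha\int_0^x y\,dy/s^2$ of Eq.~\eqref{eq:master} at early times. The constant contributes $O(A)$ to $I$. This is smaller than the growing term at horizon entry by a factor $[\max(k,\krh)/k_*]^{2|\beta|}$. We therefore take $I=s^2\dot I=0$ at $x=0$.

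We now square Eq.~\eqref{eq:hsol}. There are two Wick contractions and two polarizations, and Eq.~\eqref{eq:avg} gives
\begin{align}\label{eq:Ph}
{\cal P}_h=\frac{15}{8}\frac{k^3}{E^2}\int dq\,B^4\PR^2\,\av{I^2}=\frac{15}{2}\left(\frac{k}{k_e}\right)^3\av{I^2}\,,
\end{align}
where
\begin{align}\label{eq:ke}
\frac1{k_e^3}\equiv\int\frac{dq}{q^4}\,\varrho^2(q)\,,\qquad\varrho(q)\equiv\frac{q^2B^2\PR}{2E}=\frac{q^{-2\beta}\PR(q)}{\int d\ln\tilde q\;\tilde q^{-2\beta}\PR(\tilde q)}\,.
\end{align}
The function $\varrho$ is the normalized distribution of the wave energy in $\ln q$. Hence $k_e$ is independent of $A$. For a narrow log-normal peak of width $\sigma$, one has $k_e^3\simeq2\sqrt\pi\,\sigma k_*^3$.

\section{Observed induced GW spectra\label{sec:spectra}}

At late times $sI\to|Z(\mu)|\sin(x+{\rm const})$, as shown in App.~\ref{app:time}. We evaluate $\Omega_{\rm GW}=k^2\overline{{\cal P}_h}/(12{\cal H}^2)$ in the radiation-like era, where ${\cal H}\to1/a$, and find
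\begin{align}\label{eq:Omega}
\Omega_{\rm GW,c}(k)=\frac{5}{16}\left(\frac{k}{k_e}\right)^3T(k)\,,\qquad T(k)\equiv\av{|Z|^2}\,.
\end{align}
The spectrum today follows from the usual redshift factor. All the information about the expansion history and the primordial amplitude is in $T$.

As a check, take $\kappa\gg1$. Then $\Omega_{\rm w}\ll1$ at horizon entry and the response is negligible. The Green's function of the power-law era gives
\begin{align}\label{eq:UV}
|Z|\simeq\frac{\alpha}{s(1)}\sqrt{\frac\pi2}\left|\int_0^\infty\frac{dx}{x^{\beta+1/2}}H^{(1)}_{\beta+1/2}(x)\cos\mu x\right|=\alpha\,\Gamma(-\beta)\left(\frac{1+\beta}{2}\right)^{1+\beta}(1-\mu^2)^\beta\,\kappa^{\beta}\,,
\end{align}
where the integral is done by rotating to imaginary $x$. At $\mu=0$ this reproduces the infrared limit of the subhorizon kernel of Ref.~\cite{DPS}, including its coefficient. It gives $T\propto\alpha^2\kappa^{-2|\beta|}$, which is the first line of Eq.~\eqref{eq:DPS}.

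\subsection{Exact spectrum for kination\label{sec:kination}}

For $V=0$ the Friedmann equation is $a'^2=1+(\krh a)^{-2}$. The radiation-like term contains the waves and the fluid in the ratio $f:(1-f)$. The solution describes the whole smooth transition:
\begin{align}
s^2=x^2+2\kappa x\,,\qquad f=\frac{4}{\pi\krh}\int dq\,\PR(q)\,.
\end{align}
Because $s^2$ is quadratic in $x$, a Laplace transform turns Eq.~\eqref{eq:master} into a second-order differential equation. In App.~\ref{app:Laplace} we show that, for all $\kappa>0$ and all $0<f\le1$,
\begin{align}\label{eq:exact}
Z(\mu)=\alpha\int_1^\infty\frac{\omega\,d\omega}{\omega^2-\mu^2}\;e^{i\kappa\omega}\,Y_\kappa(\omega)\,.
\end{align}
Here $Y_\kappa$ is the solution, regular at $\omega=1$, of
\begin{align}\label{eq:Y}
\frac{d}{d\omega}\left[(\omega^2-1)\frac{dY_\kappa}{d\omega}\right]+\left[\kappa^2(\omega^2-1)+\alpha U(\omega)\right]Y_\kappa=0\,,\qquad Y_\kappa(1)=1\,,
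\end{align}
with
\begin{align}\label{eq:U}
U(\omega)\equiv\av{\frac{\omega^2}{\omega^2-\mu^2}}=\frac{15\,\omega}{16}\left[(\omega^2-1)^2\ln\frac{\omega+1}{\omega-1}-2\omega^3+\frac{10}{3}\omega\right]\,.
\end{align}
The function $U$ decreases from $5/4$ at $\omega=1$ to $1$ at infinity. Equations~\eqref{eq:Omega} and \eqref{eq:exact} give the tail on both sides of the knee and through it, with no matching of limits. Second-order theory amounts to dropping $\alpha U$ in Eq.~\eqref{eq:Y}.

Let $Z_0(\mu)$ denote the real function given by Eq.~\eqref{eq:exact} at $\kappa=0$, and define
\begin{align}\label{eq:Tinf}
T_\infty(f)\equiv\av{Z_0^2}\,,\qquad D(f)\equiv\av{Z_0}\,.
\end{align}
For $f\ne5/32$, the large-$\omega$ behavior of $Y_0$ is $c_-\omega^{-\gamma_-}+c_+\omega^{-\gamma_+}$, where
\begin{align}\label{eq:gamma}
\gamma_\pm=\frac12\left(1\pm\sqrt{1-\frac{32f}{5}}\right)\,.
\end{align}
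These are the usual exponents of a superhorizon tensor mode in free-streaming radiation \cite{Hook}. In App.~\ref{app:Y} we prove that for $\kappa\to0$
\begin{align}\label{eq:smallk}
T=T_\infty-2D\,{\rm Re}\,X+|X|^2+O(\kappa)\,,\qquad X\equiv\frac{2}{\sqrt\pi}\sum_\pm c_\pm\,\Gamma(\tfrac32-\gamma_\pm)\left(-\frac{i\kappa}{2}\right)^{\gamma_\pm}\,.
\end{align}
For $f<5/32$ we also prove $c_-\ge1$, so $T$ approaches $T_\infty$ from below as $\kappa^{\gamma_-}$. For $f>5/32$ the coefficients $c_\pm$ are nonzero complex conjugates, and
\begin{align}\label{eq:osc}
T-T_\infty\propto\kappa^{1/2}\cos\left(\sqrt{\frac{8f}{5}-\frac14}\;\ln\kappa+{\rm const}\right)+O(\kappa)\,.
\end{align}
In either case the way the tail approaches its limit measures $f$.

\subsection{IR limit for a general expansion history\label{sec:general}}

The limit found for kination is universal. In App.~\ref{app:time} we prove that for every background obeying Eqs.~\eqref{eq:early} and \eqref{eq:late}, and every $0<f\le1$,
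\begin{align}\label{eq:plateau}
\lim_{k\to0}\frac{\Omega_{\rm GW,c}(k)}{(k/k_e)^3}=\frac{5}{16}\,T_\infty(f)\,.
\end{align}
The function $T_\infty$ is the one in Eq.~\eqref{eq:Tinf}, whatever the value of $w$ and the shape of the transition. It satisfies (App.~\ref{app:Y})
\begin{align}\label{eq:bounds}
D^2\le T_\infty\le D^2+0.042f^2\,,\qquad 1-\frac{5f}{9}\le D\le\min\left(1,\;1-\frac{5f}{9}+f^2\right)\,.
\end{align}
Hence $0.19<T_\infty<1.05$ for all $f$, and $T_\infty=1-10f/9+O(f^2)$.

The number $D$ has a familiar meaning. Averaging Eq.~\eqref{eq:master} over $\mu$ turns the source into $\alpha K$. In the limit $k\to0$, where $s=x$ and $I(0^+)=1$, the result is Weinberg's equation for a primordial mode. So $D$ is his damping factor, known numerically and as a series \cite{Weinberg,Dicus}; see also Ref.~\cite{Bashinsky} for its expansion in $f$. The published value $D=0.8026$ at $f=0.40523$ lies within our bounds. The tensor mode first relaxes to $h_{\rm eq}$, and then enters the horizon almost as a primordial mode of that amplitude would.

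For small $f$ the crossover to this limit is also universal. We prove in App.~\ref{app:time} that
\begin{align}\label{eq:LL}
\sqrt{T(k)}=1-\left(\frac{k}{\krh}\right)^{8f/5}+O(f)\qquad\text{uniformly for }0<k\le\krh\,,
\end{align}
where the constant in the error depends only on the background $a(\tau)$. Setting $L=\ln(\krh/k)$, the leading logarithms are
\begin{align}\label{eq:series}
T=(\alpha L)^2-(\alpha L)^3+\frac{7}{12}(\alpha L)^4-\dots
\end{align}
Since $\alpha\propto A$, the first term is the second-order law $A^2k^3\ln^2k$. Each further power of $A$ brings a further logarithm. For a scalar field, the infrared scaling is therefore not the same at all orders. The correction need not be small even for modest $f$. With $f=0.05$ and $k=10^{-3}\krh$, the sum of the series is $0.59$ times its first term.

\subsection{IR limit for a scalar field without radiation}

The result is simplest in the power-law model itself, with $4<\lambda^2<6$ and no fluid. The waves then end the stiff era on their own and drive the field to the radiation-like scaling solution \cite{Mosny}, on which \cite{CLW}
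\begin{align}
f=1-\frac4{\lambda^2}=\frac{3w-1}{3(1+w)}\,.
\end{align}
This solution is linearly stable, so Eq.~\eqref{eq:late} holds. Equation~\eqref{eq:f} now fixes $\krh\sim k_*A^{1/(2|\beta|)}$, and the slope $3-2|\beta|$ stops at that scale. Far below it,
\begin{align}\label{eq:selftrack}
\Omega_{\rm GW,c}\simeq\frac5{16}\;T_\infty\!\left(\frac{3w-1}{3(1+w)}\right)\left(\frac{k}{k_e}\right)^3\,.
\end{align}
This contains no dependence on $A$ at all. Lowering $A$ moves the knee to lower frequency and leaves the tail below the knee unchanged. The same holds for a free massless field without a fluid, which is the case $f=1$ of Sec.~\ref{sec:kination}.

\section{Discussion and conclusions\label{sec:conclusions}}

We have computed the infrared tail of induced GWs after a stiff era, to all orders in the energy fraction of the scalar waves. For $f\ll1$ the broken power law \eqref{eq:DPS} is replaced by
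\begin{align}
\Omega_{\rm GW,c}\simeq\frac{5}{16}\left(\frac{k}{k_e}\right)^3\times\begin{cases}
{\rm const}\times f^2\,(k/\krh)^{-2|\beta|}&(\krh\ll k\ll k_*)\\[2pt]
\left[1-(k/\krh)^{8f/5}\right]^2&(k\ll\krh)
\end{cases}\,,
\end{align}
with the constant given by Eq.~\eqref{eq:UV}. For any $f$ the tail ends in the universal form \eqref{eq:plateau}, and for kination Eq.~\eqref{eq:exact} gives it at every $k/\krh$.

The asymptotic slope is $3$, as in Ref.~\cite{DPS}, but the amplitude is different. Switching the source off at reheating gives $T\sim f^2$. Keeping it at second order gives $T\sim f^2\ln^2\kappa$, which is unbounded. When the waves survive, the actual limit is $T_\infty\sim1$. The three parts of the tail then carry separate information: the slope above the knee gives $w$, the running below it gives $f$, and the asymptotic amplitude gives $k_e$.

A soft era, $w<1/3$, behaves differently. There $f\sim A(\krh/k_*)^{2\beta}\ll A$, and the constant $I=O(A)$ generated at horizon entry dominates over $\alpha L$ down to exponentially small $k$. The result of Ref.~\cite{DPS} is then unchanged in practice. The running in Eq.~\eqref{eq:LL} thus separates the stiff and soft eras that share the slope $3-2|\beta|$.

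Our results require the waves to stream freely. If $f$ is large, they must eventually be converted into ordinary radiation or diluted. If this happens at a time $\tau_d$, our formulas apply for $k\tau_d\gg1$, up to an overall dilution factor. We make no claim about a perfect fluid, the case treated in Ref.~\cite{Yuan}, because sound waves steepen and dissipate. We have also assumed Gaussian perturbations and have not made a detectability forecast. A simulation that evolves the scalar waves in the perturbed metric would test the power counting of Sec.~\ref{sec:power}.

\appendix

\section{Response of the scalar waves\label{app:response}}

Take $h_{ij}=h(\tau)e_{ij}e^{i{\bf k}\cdot{\bf x}}$, and write $e_q=e^{ij}q_iq_j$, $p=|{\bf q}+{\bf k}|$ and $\Delta=\tau-\tilde\tau$. Equation~\eqref{eq:KG} gives
\begin{align}
\varphi_{1,{\bf q}+{\bf k}}(\tau)=e_q\int_0^\tau d\tilde\tau\,\frac{\sin p\Delta}{p}\,h(\tilde\tau)\,\varphi_{0,\bf q}(\tilde\tau)\,.
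\end{align}
By Eq.~\eqref{eq:wave}, the unequal-time spectrum of $\varphi_0$ is $n(q)[\cos q\Delta-\cos(q\tau+q\tilde\tau-\beta\pi)]$, where
\begin{align}
n(q)=\frac{\pi^2B^2\PR}{q^3}\,,\qquad\int\frac{d^3q}{(2\pi)^3}\,q^2n=E\,.
\end{align}
The second cosine dephases in the integral over $q$, except for $\tilde\tau\lesssim1/k_*$, when $I$ is only $O(A)$. We drop it. The mean response of the bracket in Eq.~\eqref{eq:Einstein}, projected on $e^{ij}$, is then
\begin{align}\label{eq:resp}
-\frac E3h+\int\frac{d^3q}{(2\pi)^3}\,e_q^2\,\frac{n(q)}{p}\int_0^\tau d\tilde\tau\,h(\tilde\tau)\left[\sin(p+q)\Delta+\sin(p-q)\Delta\right]\,.
\end{align}
The first term comes from $-h_i{}^l\partial_l\varphi_0\partial_j\varphi_0$, and the second from $2\partial_i\varphi_0\partial_j\varphi_1$.

The fast sine integrates to $h(\tau)/(2q)$ at leading order. By Eq.~\eqref{eq:avg} it contributes $Eh/15$. In the slow term we symmetrize under ${\bf q}\to-{\bf q}-{\bf k}$, which exchanges $p$ and $q$ and preserves $e_q$. This replaces $n(q)/p$ by
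\begin{align}
\frac{q\,n(q)-p\,n(p)}{2pq}\simeq-\frac{k\mu}{2q^2}\,\frac{d(qn)}{dq}\,.
\end{align}
After an integration by parts the radial integral gives $2E$. The angular integral gives $\frac2{15}\av{k\mu\sin k\mu\Delta}=-\frac2{15}k\dot K(k\Delta)$. Adding the three pieces, Eq.~\eqref{eq:resp} becomes
\begin{align}
-\frac{4E}{15}\left[h(\tau)+k\int_0^\tau d\tilde\tau\,\dot K(k\Delta)\,h(\tilde\tau)\right]\,.
\end{align}
Multiplying by $2/\Mp^2$ and using $8E/(15\Mp^2)=\alpha$ gives the response in Eq.~\eqref{eq:Langevin}.

\section{Estimates for a general expansion history\label{app:time}}

We set $\krh=1$ and take $k\le1$. The assumptions on the background imply $a'\ge c>0$ and $c\tau\le a\le C(1+\tau)$, and $\int d\tau/a$ converges at $\tau=0$. The letter $C$ denotes constants independent of $k$, $\mu$ and $\alpha\le8/5$. We write $\dot K*I$ for the integral in Eq.~\eqref{eq:master}, and use $|\dot K|\le C\min(x,x^{-3})$. We also define
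\begin{align}\label{eq:ell}
\ell(\mu)\equiv-\frac12\ln(1-\mu^2)=\int_1^\infty d\omega\left[\frac{\omega}{\omega^2-\mu^2}-\frac1\omega\right]\,.
\end{align}

\subsection{Before horizon entry}

With $d\theta=d\tau/a$, the equation $(a^2y')'+\alpha y=R$ becomes a damped oscillator,
\begin{align}\label{eq:oscillator}
y_{\theta\theta}+a'y_\theta+\alpha y=R\,.
\end{align}
For $R=0$ the energy $y_\theta^2+\alpha y^2$ cannot increase. The Green's function $G$, which starts with $G=0$ and $G_\theta=1$, therefore has $|G_\theta|\le1$. Until its first maximum $G_{\theta\theta}\le-cG_\theta$, so $G\le1/c$. Afterwards the energy bounds $|G|$ by that maximum. A solution with vanishing initial data thus obeys
\begin{align}\label{eq:Green}
|y|+|ay'|\le C\int_0^\tau|R|\,\frac{d\tilde\tau}{a}\,.
\end{align}

Let $\chi$ be the solution with $R=0$, $\chi(0)=1$ and $a^2\chi'|_0=0$. Then $|\chi|\le1$. Since $a'\to1$ and $\alpha>0$, Eq.~\eqref{eq:oscillator} is asymptotically stable, so $\chi$ and $a\chi'$ tend to zero as $\tau\to\infty$.

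The function $y=I-1+\chi$ has vanishing initial data and
\begin{align}
R=-s^2I-\alpha\dot K*I-\alpha(1-\cos\mu x)\,,\qquad|R|\le C(x+k)^2\Big(1+\sup_{[0,x]}|I|\Big)\,.
\end{align}
We have $\int_0^\tau k^2(1+\tilde\tau)^2d\tilde\tau/a\le C(x+k)^2$. Gr\"onwall's inequality then shows that $I$ is bounded for $x\le1$, and that
\begin{align}\label{eq:inner}
|I-1+\chi|+|a(I'+\chi')|\le C(x+k)^2\qquad(x\le1)\,.
\end{align}

\subsection{After horizon entry}

Let $\psi=sI$ and $z=e^{ix}(\dot\psi-i\psi)$, so that $|z|^2=\dot\psi^2+\psi^2$. Equation~\eqref{eq:master} becomes
\begin{align}\label{eq:z}
\dot z=e^{ix}\left[\frac{\ddot s}{s}\,\psi+\frac{\alpha}{s}\left(\cos\mu x-I-\dot K*I\right)\right]\,.
\end{align}
For $x\ge1$ we have $s\ge cx$ and $|\ddot s/s|\le Ck^\delta x^{-2-\delta}$. Both $|I|$ and $|\dot K*I|$ are at most $C(1+\sup|z|)/x$. All terms except the cosine are therefore bounded by $C(1+\sup|z|)/x^2$.

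Because $s$ is increasing, the integral of $e^{ix}\cos(\mu x)/s$ over any interval beyond $x_1\ge1$ is at most $C/[(1-|\mu|)x_1]$. Splitting the range at $x=1/(1-|\mu|)$ shows that it is also at most $C(1+\ell)$. Gr\"onwall's inequality now gives $|z|\le C(1+\ell)$. It follows that $z$ converges as $x\to\infty$, uniformly in $k$ for each $|\mu|<1$. Its limit is $Z$, up to a phase. For $k>1$ the same argument gives convergence, with constants that depend on $k$.

\subsection{Proof of Eq.~\eqref{eq:plateau}}

Fix $\alpha$ and $\mu$, and let $k\to0$. On compact subsets of $x>0$ we have $s\to x$, $\dot s\to1$ and $\chi,a\chi'\to0$. The bounds above make $I$ and $\dot I$ bounded and equicontinuous there. Every sequence $k\to0$ thus has a convergent subsequence. Since $I$ is bounded near $x=0$, the memory integral converges as well. By Eq.~\eqref{eq:inner}, the limit solves Eq.~\eqref{eq:master} with
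\begin{align}\label{eq:limit}
s=x\,,\qquad I=1+O(x^2)\,,\qquad x\dot I=O(x^2)\,.
\end{align}
The difference $y$ of two such solutions satisfies $|y(x)|\le C\int_0^x\tilde x\,\sup_{[0,\tilde x]}|y|\,d\tilde x$ for $x\le1$, by Eq.~\eqref{eq:Green}. So it vanishes there, and then everywhere. The limit is therefore unique and independent of the background.

Since $z$ converges uniformly in $k$, the amplitude $|Z|$ tends to that of the problem \eqref{eq:limit}. We show in App.~\ref{app:Laplace} that this is $|Z_0|$. Finally, $\av{(1+\ell)^2}$ is finite, so dominated convergence gives $T\to T_\infty$.

\subsection{Proof of Eq.~\eqref{eq:LL}}

From $a^2\chi'=-\alpha\int_0^\tau\chi\,d\tilde\tau$ we get $|a^2\chi'|\le\alpha\tau$, so $\tau\chi'$ and $a\chi'$ are $O(\alpha)$. An integration by parts then gives $a^2\chi'=-\alpha\tau\chi+O(\alpha^2\tau)$. In terms of $\Lambda=\int_0^\tau\tilde\tau\,d\tilde\tau/a^2$, this reads $d\chi/d\Lambda=-\alpha\chi+O(\alpha^2)$. Hence $\chi=e^{-\alpha\Lambda}+O(\alpha)$ for all $\tau$. Since $\Lambda=\ln\tau+O(1)$ for $\tau\ge1$,
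\begin{align}\label{eq:chi}
\chi(1/k)=k^\alpha+O(\alpha)\,.
\end{align}

Let $J$ be the free mode, that is, the regular solution of $(a^2J')'+s^2J=0$ with $J(0)=1$. By Eq.~\eqref{eq:Green}, both $J-1$ and $aJ'$ are $O((x+k)^2)$ for $x\le1$. The function $y=I-(1-\chi)J$ obeys
\begin{align}
(a^2y')'+(s^2+\alpha)y=\alpha(\cos\mu x-J)-\alpha\dot K*I+2a^2\chi'J'\,.
\end{align}
The right-hand side is $O(\alpha(x+k)^2)$, so $y$ and $ay'$ are $O(\alpha)$ at $x=1$. For $x\ge1$, the terms proportional to $\alpha$ in Eq.~\eqref{eq:z} change $z$ by $O(\alpha(1+\ell))$. If $z_J$ is the function $z$ built from $J$, we conclude that
\begin{align}\label{eq:zz}
z(\infty)=[1-\chi(1/k)]\,z_J(\infty)+O(\alpha(1+\ell))\,.
\end{align}

At $x=\sqrt k$ we have $s=O(\sqrt k)$ and $\dot s=1+O(k^{\delta/2})$, so $z_J=1+O(k^{\delta/2})$. Beyond that point $|\dot z_J|\le Ck^\delta x^{-2-\delta}\min(x,1)$, whose integral is $O(k^{\delta/2})$. Thus $z_J(\infty)=1+O(k^{\delta/2})$. Moreover $(1-k^\alpha)k^{\delta/2}\le\alpha k^{\delta/2}\ln(1/k)=O(\alpha)$. Equations~\eqref{eq:chi} and \eqref{eq:zz} then give $|Z|=1-k^\alpha+O(\alpha(1+\ell))$. Taking the root mean square over $\mu$ proves Eq.~\eqref{eq:LL}.

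\section{Laplace transform for kination\label{app:Laplace}}

In this appendix and the next, a prime denotes $d/d\omega$, and $P\equiv\omega^2-1$. Put $t=x+\kappa$, so that $s^2=t^2-\kappa^2$, and define $\hat I=\int_0^\infty e^{i\omega t}I\,dx$ for ${\rm Im}\,\omega>0$. Both $s^2$ and $s^2\dot I$ vanish at $x=0$. Two integrations by parts give
\begin{align}
\int_0^\infty e^{i\omega t}\left[\frac{d}{dx}(s^2\dot I)+s^2I\right]dx=\int_0^\infty e^{i\omega t}\left[2i\omega t-P\,(t^2-\kappa^2)\right]I\,dx=(P\hat I')'+\kappa^2P\hat I\,,
\end{align}
since $t$ acts as $-i\,d/d\omega$. We also have $\int_0^\infty e^{i\omega x}\cos\mu x\,dx=i\omega/(\omega^2-\mu^2)$. It follows that $I+\dot K*I$ transforms into $U\hat I$. Equation~\eqref{eq:master} becomes
\begin{align}
(P\hat I')'+(\kappa^2P+\alpha U)\hat I=\frac{i\alpha\,\omega\,e^{i\kappa\omega}}{\omega^2-\mu^2}\,.
\end{align}

The function $U$ is analytic off $[-1,1]$ and continuous at $\omega=1$ from the half-plane ${\rm Re}\,\omega\ge1$. So $Y_\kappa$ extends to the quadrant ${\rm Re}\,\omega\ge1$, ${\rm Im}\,\omega\ge0$. The function $v=\sqrt P\,Y_\kappa$ obeys
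\begin{align}\label{eq:v}
v''+\left[\kappa^2+O(\omega^{-2})\right]v=0\,.
\end{align}
For $\kappa>0$, both $e^{i\kappa\omega}Y_\kappa$ and $e^{i\kappa\omega}Y_\kappa'$ are therefore $O(1/|\omega|)$ in the quadrant.

The Wronskian $W=P(Y_\kappa\hat I'-Y_\kappa'\hat I)$ satisfies
\begin{align}\label{eq:W}
W'=\frac{i\alpha\,\omega\,e^{i\kappa\omega}\,Y_\kappa}{\omega^2-\mu^2}\,.
\end{align}
We integrate this along $\omega=1+i\eta$. Since $I=O(x)$ at small $x$, both $e^{-i\kappa\omega}\hat I$ and $e^{-i\kappa\omega}\hat I'$ are $O(\eta^{-2})$ as $\eta\to\infty$. Hence $W\to0$ there.

At the other end, App.~\ref{app:time} gives $tI=be^{-it}+b^*e^{it}+o(1)$ at late times, where $2|b|$ is the amplitude we want. Abel's theorem gives $\eta\hat I'\to ib$ as $\eta\to0$. Also $P\simeq2i\eta$, $PY_\kappa'=O(\eta)$ and $\hat I=O(\ln\eta)$. Hence $W\to-2b$. The integral of Eq.~\eqref{eq:W} thus equals $2b$. Its integrand is $O(|\omega|^{-2})$, so the contour can be rotated onto the real axis. This gives $2b=iZ$, with $Z$ as in Eq.~\eqref{eq:exact}.

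The same argument solves the problem \eqref{eq:limit}, with $\kappa=0$. Now $\hat I=O(1/\eta)$ and $\hat I'=O(1/\eta^2)$ at large $\eta$. Infinity is a regular singular point of Eq.~\eqref{eq:Y}, with exponents $\gamma_\pm$ of positive real part. So $Y_0$ and $\omega Y_0'$ decay as a power, $W\to0$, and the contour can again be rotated. The amplitude is $|Z_0|$.

\section{Properties of the exact solution\label{app:Y}}

Let $F=\kappa^2P+\alpha U$ and take $\omega\ge1$. By Eq.~\eqref{eq:U}, the product $PF$ is increasing. If $(Py')'+Fy=R$, the function $S=[y^2+(Py')^2/(PF)]^{1/2}$ then obeys
\begin{align}\label{eq:Sonin}
S'\le\frac{|R|}{\sqrt{PF}}\le\frac{|R|}{\sqrt{\alpha P}}\,.
\end{align}
For a regular solution $S(1)=|y(1)|$. In particular $|Y_\kappa|\le1$.

\subsection{Proof of Eq.~\eqref{eq:bounds}}

Averaging Eq.~\eqref{eq:exact} at $\kappa=0$ and integrating by parts twice gives
\begin{align}\label{eq:D}
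D=\alpha\int_1^\infty\frac{UY_0}{\omega}\,d\omega=-\int_1^\infty\frac{(PY_0')'}{\omega}\,d\omega=2\int_1^\infty\frac{Y_0}{\omega^3}\,d\omega\le1\,.
\end{align}
We can write Eq.~\eqref{eq:Y} as $Y_0=1-\alpha{\cal K}Y_0$, where ${\cal K}y=\int_1^\omega P^{-1}(\omega_1)\,d\omega_1\int_1^{\omega_1}Uy\,d\omega_2$ preserves positivity. Let $y_1={\cal K}1$. Iterating from $Y_0\le1$ gives
\begin{align}\label{eq:Picard}
1-\alpha y_1\le Y_0\le1-\alpha y_1+\alpha^2{\cal K}y_1\,.
\end{align}
Since $y_1$ is increasing, ${\cal K}y_1\le y_1^2/2$. Since $U\le5/4$, we have $y_1\le\frac54\ln\omega$. The last term of Eq.~\eqref{eq:Picard} thus adds at most $25\alpha^2/64=f^2$ to $D$.

For the linear term we use the Legendre functions $Q_n$. We have $U/\omega=Q_0-\frac{10}7Q_2+\frac37Q_4$ and $\int_\omega^\infty d\omega_1/(\omega_1^2P)=Q_1/\omega$. Legendre's equation gives $\int_1^\infty Q_mQ_n\,d\omega=(H_m-H_n)/[(m-n)(m+n+1)]$, with $H_n$ the harmonic numbers. Therefore
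\begin{align}
2\int_1^\infty\frac{y_1}{\omega^3}\,d\omega=\int_1^\infty\frac U\omega\,Q_1\,d\omega=\frac12-\frac{10}{7}\cdot\frac18+\frac37\cdot\frac{13}{216}=\frac{25}{72}\,.
\end{align}
As $25\alpha/72=5f/9$, the bounds on $D$ follow.

Next, $|Y_0|\le1$ and Eq.~\eqref{eq:ell} imply $|Z_0(\mu_1)-Z_0(\mu_2)|\le\alpha|\ell(\mu_1)-\ell(\mu_2)|$. So the variance $T_\infty-D^2$ of $Z_0$ is at most $\alpha^2$ times the variance of $\ell$. Under the average \eqref{eq:avg}, $1-\mu^2$ has the beta distribution with parameters $(3,\frac12)$. In terms of the trigamma function $\psi_1$,
\begin{align}
0\le T_\infty-D^2\le\frac{\alpha^2}{4}\left[\psi_1(3)-\psi_1(\tfrac72)\right]=\alpha^2\left(\frac{3019}{3600}-\frac{\pi^2}{12}\right)<0.042f^2\,.
\end{align}

\subsection{Proof of Eq.~\eqref{eq:smallk}}

Fix $\alpha\ne1/4$ and let $g={\rm Re}\,\gamma_->0$. Constants may now depend on $\alpha$. The Frobenius expansion at infinity gives $Y_0=\sum_\pm c_\pm\omega^{-\gamma_\pm}+r$, with $r=O(\omega^{-2-g})$. Define
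\begin{align}
{\cal J}_\gamma(\xi)=\Gamma(\tfrac32-\gamma)\left(\frac\xi2\right)^{\gamma-1/2}J_{1/2-\gamma}(\xi)=1+O(\xi^2)\,,\qquad\Theta=\sum_\pm c_\pm\omega^{-\gamma_\pm}\left[{\cal J}_{\gamma_\pm}(\kappa\omega)-1\right]\,.
\end{align}
Because $\gamma_\pm(1-\gamma_\pm)=\alpha$, the functions $\omega^{-\gamma_\pm}{\cal J}_{\gamma_\pm}(\kappa\omega)$ solve $(\omega^2y')'+(\kappa^2\omega^2+\alpha)y=0$. Inserting $Y_0+\Theta$ into Eq.~\eqref{eq:Y} therefore leaves the residual
\begin{align}
R=\kappa^2(\omega^2r-Y_0)-\Theta''-\kappa^2\Theta+\alpha(U-1)\Theta\,.
\end{align}
We have $|\Theta|\le C\omega^{-g}\min(1,\kappa^2\omega^2)$, $|\Theta''|\le C\kappa^2\omega^{-g}$ and $U-1=O(\omega^{-2})$. So $R=O(\kappa^2\omega^{-g})$, and Eq.~\eqref{eq:Sonin} gives $Y_\kappa-Y_0-\Theta=O(\kappa^2)$ uniformly in $\omega$.

For $\kappa\omega\ge1$, both $Y_\kappa$ and $Y_0+\Theta$ are also $O(1/\kappa\omega)$. For $Y_\kappa$ this follows from Eq.~\eqref{eq:v} and the bound $S\le1$ at $\omega=1/\kappa$. Replacing $Y_\kappa$ by $Y_0+\Theta$ in Eq.~\eqref{eq:exact} thus costs only $O(\kappa^2(|\ln\kappa|+\ell))$.

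In $Z-Z_0$, the term $r\,(e^{i\kappa\omega}-1)$ contributes $O(\kappa(1+\ell))$. So does the replacement of $\omega/(\omega^2-\mu^2)$ by $1/\omega$ in the other terms. Hence
\begin{align}
Z-Z_0=\alpha\sum_\pm c_\pm\kappa^{\gamma_\pm}\int_\kappa^\infty\frac{d\xi}{\xi^{1+\gamma_\pm}}\left[e^{i\xi}{\cal J}_{\gamma_\pm}(\xi)-1\right]+O(\kappa(1+\ell))\,.
\end{align}
Extending the integrals to $\xi=0$ costs $O(\kappa)$, since ${\rm Re}\,\gamma_\pm<1$. They are then given by the continuation to $m=-1/2$, at $\nu=1/2-\gamma_\pm$, of the standard integral \cite{Watson}
\begin{align}
\int_0^\infty\xi^{m-1}e^{i\xi}J_\nu(\xi)\,d\xi=\frac{e^{i\pi(m+\nu)/2}\,\Gamma(m+\nu)\,\Gamma(\frac12-m)}{2^m\sqrt\pi\;\Gamma(1+\nu-m)}\qquad(-{\rm Re}\,\nu<{\rm Re}\,m<\tfrac12)\,.
\end{align}
Using $\Gamma(2-\gamma_\pm)=-\alpha\,\Gamma(-\gamma_\pm)$, we find $Z=Z_0-X+O(\kappa(1+\ell))$. Squaring and averaging gives Eq.~\eqref{eq:smallk}.

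It remains to show that the leading coefficient does not vanish. For $\alpha>1/4$, $Y_0$ is real and nonzero, so $c_+=c_-^*\ne0$. For $\alpha<1/4$, let $u=\omega^{-\gamma_-}$. Equation~\eqref{eq:U} gives $U-1\le1/(4\omega^2)$, so
\begin{align}
(Pu')'+\alpha Uu=\left[\alpha(U-1)-\frac{\gamma_-(1+\gamma_-)}{\omega^2}\right]u<0\,.
\end{align}
Therefore $[Pu^2(Y_0/u)']'>0$ as long as $Y_0>0$. The ratio $Y_0/u$ starts at $1$ and increases for all $\omega$, so its limit obeys $c_-\ge1$.

\begin{thebibliography}{99}
\bibitem{Ananda} K.~N.~Ananda, C.~Clarkson and D.~Wands, Phys.\ Rev.\ D {\bf 75}, 123518 (2007), arXiv:gr-qc/0612013.
\bibitem{Baumann} D.~Baumann, P.~J.~Steinhardt, K.~Takahashi and K.~Ichiki, Phys.\ Rev.\ D {\bf 76}, 084019 (2007), arXiv:hep-th/0703290.
\bibitem{Kohri} K.~Kohri and T.~Terada, Phys.\ Rev.\ D {\bf 97}, 123532 (2018), arXiv:1804.08577.
\bibitem{Review} G.~Dom\`enech, ``Scalar induced gravitational waves review,'' arXiv:2109.01398.
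\bibitem{CPS} R.-G.~Cai, S.~Pi and M.~Sasaki, ``Universal infrared scaling of gravitational wave background spectra,'' arXiv:1909.13728.
\bibitem{DPS} G.~Dom\`enech, S.~Pi and M.~Sasaki, ``Induced gravitational waves as a probe of thermal history of the universe,'' arXiv:2005.12314.
\bibitem{YCH} C.~Yuan, Z.-C.~Chen and Q.-G.~Huang, ``Log-dependent slope of scalar induced gravitational waves in the infrared regions,'' arXiv:1910.09099.
\bibitem{Chluba} G.~Dom\`enech and J.~Chluba, ``Regularizing the induced GW spectrum with dissipative effects,'' arXiv:2503.13670.
\bibitem{CKTW} S.~Chakraborty, S.~Kumar, H.~Tai and L.-T.~Wang, ``Scalar-induced gravitational waves across a kination-radiation transition,'' arXiv:2612.17525.
\bibitem{Yuan} C.~Yuan, ``Infrared universality of scalar induced gravitational waves beyond second order,'' arXiv:2609.17928.
\bibitem{Eroncel} C.~Er\"oncel, Y.~Gouttenoire, R.~Sato, G.~Servant and P.~Simakachorn, ``A universal bound on the duration of a kination era,'' arXiv:2501.17226.
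\bibitem{Mosny} M.~Mosny, J.~P.~Conlon and E.~J.~Copeland, ``Self-tracking solutions for asymptotic scalar fields,'' arXiv:2507.04161.
\bibitem{Rebhan} A.~K.~Rebhan and D.~J.~Schwarz, Phys.\ Rev.\ D {\bf 50}, 2541 (1994).
\bibitem{Weinberg} S.~Weinberg, ``Damping of tensor modes in cosmology,'' arXiv:astro-ph/0306304.
\bibitem{Hook} A.~Hook, G.~Marques-Tavares and D.~Racco, ``Causal gravitational waves as a probe of free streaming particles and the expansion of the Universe,'' arXiv:2010.03568.
\bibitem{Loverde} M.~Loverde and Z.~J.~Weiner, ``Probing neutrino interactions and dark radiation with gravitational waves,'' arXiv:2208.11714.
\bibitem{ChenOta} C.~Chen, A.~Ota, H.-Y.~Zhu and Y.~Zhu, ``Missing one-loop contributions in secondary gravitational waves,'' arXiv:2210.17176.
\bibitem{Frob} M.~B.~Fr\"ob, D.~Glavan, P.~Meda and I.~Sawicki, ``One-loop correction to primordial tensor modes during radiation era,'' arXiv:2504.02609.
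\bibitem{OtaZhu} A.~Ota, H.-Y.~Zhu and Y.~Zhu, ``Real-time gravitational wave response in thermal spinning fields,'' arXiv:2601.03631.
\bibitem{HuVerdaguer} B.~L.~Hu and E.~Verdaguer, Living Rev.\ Rel.\ {\bf 11}, 3 (2008), arXiv:0802.0658.
\bibitem{Caldeira} ``Caldeira--Leggett formulation of linearized gravity,'' arXiv:2612.14761.
\bibitem{Lucchin} F.~Lucchin and S.~Matarrese, Phys.\ Rev.\ D {\bf 32}, 1316 (1985).
\bibitem{Misner} C.~W.~Misner, Astrophys.\ J.\ {\bf 151}, 431 (1968).
\bibitem{Dicus} D.~A.~Dicus and W.~W.~Repko, ``Comment on `Damping of tensor modes in cosmology',\,'' arXiv:astro-ph/0509096.
\bibitem{Bashinsky} S.~Bashinsky, ``Coupled evolution of primordial gravity waves and relic neutrinos,'' arXiv:astro-ph/0505502.
\bibitem{CLW} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, Phys.\ Rev.\ D {\bf 57}, 4686 (1998), arXiv:gr-qc/9711068.
\bibitem{Watson} G.~N.~Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Sec.~13.2, combined with Gauss's summation formula.
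\end{thebibliography}

\end{document}
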